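# Holomorphic linearization of commuting germs with Jordan blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $h\ge2$ simultaneously formally linearizable germs of biholomorphisms of $(\mathbb C^n,0)$ whose linear parts commute but need not be diagonalizable. We extend the simultaneous Brjuno condition to this setting and prove that it gives a holomorphic simultaneous linearization, provided the resonances are tame. Tameness is automatic in the diagonalizable and non-resonant cases, and cannot be omitted. We then identify the obstruction produced by Jordan blocks. Under a Brjuno hypothesis, this yields a necessary and sufficient condition for a class of linear parts containing the commuting almost simultaneously Jordanizable ones. Finally, for arbitrary nilpotent parts, we decide what happens for almost all eigenvalues of modulus one. In contrast with Yoccoz's counterexample for one germ, $h\ge n$ commuting germs with typical eigenvalues are always linearizable.

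## 1. Introduction

A basic problem of local holomorphic dynamics is to decide whether germs of biholomorphisms $f_1,\dots,f_h$ of $(\mathbb C^n,0)$, with linear parts $\Lambda_1,\dots,\Lambda_h$, become linear in a common holomorphic chart. One first solves
$$f_k\circ\varphi=\varphi\circ\Lambda_k,\qquad k=1,\dots,h,$$
with a formal map $\varphi$ tangent to the identity, and then asks for a convergent solution. We call $\Lambda_1,\dots,\Lambda_h$ *rigid* if, for all germs with these linear parts, the existence of a formal solution implies the existence of a convergent one. Throughout, $h\ge2$ and the $\Lambda_k$ commute.

Moser [M] showed, for circle maps, that a commuting family can overcome small divisors which defeat each of its members. For germs in one variable see Biswas [Bi]. In several variables, Gramchev and Yoshino [GY] worked under a simultaneous Diophantine condition. Stolovitch [S, Theorem 2.1] and Raissy [R, Theorem 1.3] proved that simultaneously diagonalizable linear parts satisfying a simultaneous Brjuno condition are rigid.

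The reason for assuming diagonalizability is Yoccoz's example [Y]: a single germ having a Jordan block with eigenvalue of modulus one need not be linearizable, however good the arithmetic. The positive results of DeLatte and Gramchev [DG] and of Mi and Stolovitch [MS] concern one germ whose Jordan blocks are contracting. For commuting vector fields with Jordan blocks, Yoshino and Gramchev [YG] proved convergence under a geometric condition on the spectrum, and found divergent solutions of the linearized equations when it fails. The case of commuting germs, left open in [DG], is recalled as an open problem in [R]. Three questions arise.

**(Q1)** *What replaces the simultaneous Brjuno condition when diagonalizability is dropped?*

**(Q2)** *When do Jordan blocks really produce non-linearizable commuting germs?*

**(Q3)** *Which behaviour is typical?*

Let $\mathbb C^n=V_1\oplus\dots\oplus V_r$ be the splitting into common generalized eigenspaces. Then
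$$\Lambda_kz=\lambda_{k,i}\,e^{N_k}z\qquad(z\in V_i),\tag{1}$$
where the $N_k$ are commuting nilpotent matrices preserving each $V_i$. For $c,s\in\mathbb C^h$ write $c\cdot s=\sum c_ks_k$ and $c\cdot N=\sum c_kN_k$. For $I\subset\{1,\dots,r\}$ put $V_I=\bigoplus_{i\in I}V_i$ and
$$S_I=\{s\in\mathbb C^h:\ c\cdot s=0\text{ whenever }c\cdot N\text{ vanishes on }V_I\}.$$
Thus $S_I=\sum_{i\in I}S_i$, where $S_i=S_{\{i\}}$.

For $Q\in\mathbb N^r$ with $|Q|\ge2$, $1\le j\le r$ and $\eta>0$, write $\lambda_k^Q=\prod_i\lambda_{k,i}^{q_i}$ and set
$$Z(Q,j)=\{s\in\mathbb C^h:\ \lambda_k^Qe^{s_k}=\lambda_{k,j}\text{ for all }k\},$$
$$E_\eta(Q)=\Big\{\sum_{i:\,q_i\ge1/\eta}s^i:\ s^i\in S_i,\ |s^i|\le\eta q_i\Big\}.$$
The first set is a translate of $2\pi\mathrm i\,\mathbb Z^h$, and the second is compact and convex. The pair $(Q,j)$ is a simultaneous *resonance* when $0\in Z(Q,j)$.

**Definition 1.1.** A non-increasing function $\omega$ on the integers $m\ge2$ is *of Brjuno type* if $0<\omega\le1$ and
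$$\sum_{\nu\ge0}\frac1{2^\nu}\log\frac1{\omega(2^{\nu+1})}<\infty.$$
Put
$$\omega_\eta(m)=\min\Big\{1,\ \min_{2\le|Q|\le m,\ j}\operatorname{dist}\big(Z(Q,j)\setminus\{0\},\,E_\eta(Q)\big)\Big\}.$$
The linear parts satisfy the *extended Brjuno condition* if $\omega_\eta$ is of Brjuno type for some $\eta>0$. They are *pseudo-resonant* if, for every $\eta>0$, some set $Z(Q,j)\cap E_\eta(Q)$ contains a non-zero point.

We also need the resonances to be *tame* (Definition 2.1). This holds if there are finitely many of them, and also if the $N_k$ are multiples of one matrix. Our answer to (Q1) is the following.

**Theorem 1.1.** *Let $f_1,\dots,f_h$ be simultaneously formally linearizable germs whose linear parts commute, have tame resonances and satisfy the extended Brjuno condition. Then they are simultaneously holomorphically linearizable. If there are no resonances, formal linearizability can be replaced by pairwise commutation of the germs.*

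In the diagonalizable case the resonances are tame and $E_\eta(Q)=\{0\}$. Then $\omega_\eta(m)$ is comparable to the minimum of $1$ and the non-zero numbers $\max_k|\lambda_k^Q-\lambda_{k,j}|$ with $2\le|Q|\le m$. So Theorem 1.1 contains [R, Theorem 1.3]. It also covers the pair
$$\Lambda_1(x,y)=\lambda(x,y+x),\qquad\Lambda_2(x,y)=\lambda(x,y+\mathrm ix),\qquad\lambda=e^{2\pi\mathrm i\alpha},\quad\alpha\in\mathbb R\setminus\mathbb Q.\tag{2}$$
Each of these matrices falls under Yoccoz's counterexample, yet the pair is rigid exactly when $\alpha$ is a Brjuno number (Example 5.1).

**Definition 1.2.** A vector $v\in V_I$ is *separating* if $(c\cdot N)v=0$ implies that $c\cdot N$ vanishes on $V_I$. The linear parts are *separated* if every $V_i$ has a separating vector.

Commuting matrices that are almost simultaneously Jordanizable in the sense of [R] are separated (Lemma 2.3). For separated linear parts we can answer (Q2).

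**Theorem 1.2.** *Separated pseudo-resonant linear parts are not rigid. That is, they are the linear parts of commuting germs which are simultaneously linearizable formally, but not holomorphically.*

Let $\omega_*(m)$ be the minimum of $1$ and of the non-zero numbers $\operatorname{dist}(s,S_I)$, where $I$ and $j$ are arbitrary, $2\le|Q|\le m$, $s\in Z(Q,j)$ and $|s|\le m+1$.

**Theorem 1.3.** *Assume that the linear parts are separated, that their resonances are tame, and that $\omega_*$ is of Brjuno type. Then they are rigid if and only if they are not pseudo-resonant. The assumption on $\omega_*$ always holds for matrices with algebraic entries.*

The answer to (Q3) requires neither separation nor tameness.

**Theorem 1.4.** *Fix a splitting $\mathbb C^n=\bigoplus V_i$ and commuting nilpotent matrices $N_1,\dots,N_h$ preserving it. Define $\Lambda_k$ by (1).*

1. *Suppose that $N_1z,\dots,N_hz$ are linearly dependent for every $z$, as is always the case if $h\ge n$. Then, for any prescribed moduli $|\lambda_{k,i}|$ and almost every choice of the arguments, all commuting germs with linear parts $\Lambda_1,\dots,\Lambda_h$ are simultaneously holomorphically linearizable.*
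2. *Suppose that $N_1z,\dots,N_hz$ are linearly independent for some $z$. Then no choice of eigenvalues of modulus one is rigid.*

For non-separated linear parts with exceptional eigenvalues we do not obtain a necessary and sufficient condition. Nor do we claim that convergence of the Brjuno series is necessary in general.

Section 2 contains the formal preliminaries. Theorem 1.1 is proved in Section 3, Theorem 1.2 in Section 4, and Theorems 1.3 and 1.4 in Section 5. The appendix shows that Theorem 1.1 fails without tameness.

## 2. Resonances and formal linearization

The arguments of Sections 2–4 apply to any splitting satisfying (1), even if two summands carry the same eigenvalues. The letter $C$ denotes large constants independent of $Q$, $j$, $s$ and of the degree.

Fix a Hermitian product for which the $V_i$ are orthogonal, and let $B$ be the product of their open unit balls. We write $|\cdot|_U$ for the supremum norm on $U$. Let $\mathcal P_{Q,j}$ be the space of polynomial maps $\mathbb C^n\to V_j$ of multidegree $Q$, that is, homogeneous of degree $q_i$ in the variables of $V_i$. Give it the $L^2$ norm $\|\cdot\|$ of the invariant probability measure on the product of the unit spheres.

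On that product the reproducing kernel is constant along the diagonal. Hence, with $m=|Q|$,
$$\|Y\|\le|Y|_B\le(m+1)^n\|Y\|.\tag{3}$$
By Schur's lemma, $\|\cdot\|$ is proportional to the norm induced by $\bigotimes_i(V_i^*)^{\otimes q_i}\otimes V_j$. So, for an endomorphism $M$ of $V_i$ extended by zero,
$$\|dY\cdot Mz\|\le q_i\|M\|\,\|Y\|.\tag{4}$$

If $g$ is a polynomial of degree at most $d$ and $p$ is homogeneous of degree $m\ge1$, then
$$|g|_B\,|p|_B\le C_d\,m^d\,|gp|_B.\tag{5}$$
Indeed, by Cauchy's estimate $|p|\ge|p|_B/2$ on a ball of radius $1/(Cm)$ about a maximum point in $\overline B$. On this ball $|g|$ reaches $|g|_B/(C_dm^d)$, while $|gp|\le(1+1/m)^{m+d}|gp|_B$.

Put
$$\delta_kY=dY\cdot N_kz,\qquad D_kY=\delta_kY-N_kY,\qquad T_kY=\Lambda_k^{-1}Y\circ\Lambda_k.$$
The derivations $\delta_k$ also act on scalar polynomials. On $\mathcal P_{Q,j}$ the $D_k$ are commuting nilpotent operators of norm at most $Cm$, and $T_k=\lambda_k^Q\lambda_{k,j}^{-1}e^{D_k}$.

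**Lemma 2.1.** *(a) In the absence of resonances, commuting germs are simultaneously formally linearizable.*

*(b) If $\varphi$ is a formal simultaneous linearization, the formal vector fields $\varphi_*(N_kz)$ do not depend on the choice of $\varphi$. In particular they converge if a holomorphic simultaneous linearization exists.*

*Proof.* (a) Suppose that $f_k=\Lambda_k\circ(\mathrm{id}+G_k)+O(|z|^{m+1})$, with $G_k$ homogeneous of degree $m$. Commutation gives $(T_l-1)G_k=(T_k-1)G_l$. On each $\mathcal P_{Q,j}$ some $T_l-1$ is invertible, and there $Y=(T_l-1)^{-1}G_l$ solves $(T_k-1)Y=G_k$ for all $k$. Conjugation by $\mathrm{id}+Y$ removes the terms of degree $m$.

(b) Two linearizations differ by a formal map commuting with every $\Lambda_k$. Its components $Y\in\mathcal P_{Q,j}$ satisfy $T_kY=Y$. Since $D_k$ is nilpotent, this forces $D_kY=0$. So the map preserves the vector field $N_kz$. ∎

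For $s\in\mathbb C^h$ let $K_s\subset\mathcal P_{Q,j}$ be the common kernel of the $D_k-s_k$. It is zero if $s\neq0$. Let $\sigma(Q,j,s)$ be the largest $\sigma\le1$ such that
$$\sigma\operatorname{dist}(Y,K_s)\le\max_k\|(D_k-s_k)Y\|\qquad\text{for all }Y\in\mathcal P_{Q,j}.$$
Singular values of a homological operator are used in a similar way in [LS].

**Definition 2.1.** The resonances are *tame* if for every $\eta>0$ there are a Hermitian product as above with $\sum_k\|N_k\|^2\le\eta^2$, and a function $\omega$ of Brjuno type, such that $\sigma(Q,j,0)\ge\omega(|Q|)$ for every resonance $(Q,j)$.

**Proposition 2.2.** *Let $I$ be the set of indices $i$ for which $q_i$ is unbounded over the resonances. If the restrictions of the $N_k$ to $V_I$ are multiples of one matrix $N$, the resonances are tame.*

*Proof.* By the Jordan form, any nilpotent matrix is, for a suitable Hermitian product, $\varepsilon$ times the raising operator of a unitary representation of $SU(2)$, where $\varepsilon>0$ is arbitrary. Choose such products for $-N$ on the $V_i$ with $i\in I$, using the same small $\varepsilon$. On the other $V_i$, make the $N_k$ small by triangularizing them and rescaling the basis.

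A resonant space has the form $\mathcal P'\otimes W$, where $\mathcal P'$ consists of scalar polynomials on $V_I$ and $W$ belongs to a finite list. After a fixed invertible linear substitution of the $D_k$, we have $D_1=\delta\otimes1+1\otimes B_1$ and $D_k=1\otimes B_k$ for $k\ge2$. Here $\delta$ is differentiation along $Nz$, and the $B_k$ are commuting nilpotent operators on $W$.

Let $W_0=\bigcap_{k\ge2}\ker B_k$ and $\gamma=\max_k\|D_kY\|$. The orthogonal projection $Y_1$ of $Y$ on $\mathcal P'\otimes W_0$ satisfies $\|Y-Y_1\|\le C\gamma$, hence $\|D_1Y_1\|\le Cm\gamma$. After a fixed change of norm on $W_0$, the operator $D_1/\varepsilon$ on $\mathcal P'\otimes W_0$ is the raising operator of a unitary representation. Its non-zero singular values are therefore at least $1$. Thus $\sigma(Q,j,0)\ge1/(Cm)$. ∎

Recall from [R] that the $\Lambda_k$ are *almost simultaneously Jordanizable* if in some basis they are lower bidiagonal, with diagonal entries $d_{k,t}$ and subdiagonal entries $\varepsilon_{k,t}$, and $\varepsilon_{k,t}\ne0$ implies $d_{k,t}=d_{k,t+1}$.

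**Lemma 2.3.** *Commuting almost simultaneously Jordanizable matrices are separated.*

*Proof.* Cut the basis into blocks at those $t$ for which all the $\varepsilon_{k,t}$ vanish. Commutation gives
$$\varepsilon_{k,t+1}\varepsilon_{l,t}=\varepsilon_{l,t+1}\varepsilon_{k,t},\qquad\varepsilon_{l,t}(d_{k,t+1}-d_{k,t})=\varepsilon_{k,t}(d_{l,t+1}-d_{l,t}).$$
So on each block every $\Lambda_k$ is a scalar plus a multiple of one nilpotent matrix, for which the first basis vector is cyclic. A polynomial in this matrix that kills that vector is zero. Each common generalized eigenspace is a sum of blocks, and the sum of their first vectors is separating. ∎

**Remark 2.4.** With both resonances and Jordan blocks, simultaneous formal linearizability has to be assumed. The germs $(x,y+x)$ and $(x,y+x+x^2)$ commute, and each is linearizable. They are distinct and have the same linear part, so they have no common formal linearization. Thus [R, Theorem 1.2] needs a further hypothesis in the non-diagonalizable case. We do not use it.

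## 3. Convergence under the extended Brjuno condition

We first estimate the systems $(D_k-s_k)_k$, then pass to the homological equations, and finally to the nonlinear problem.

**Lemma 3.1.** *Suppose that $\sum_k\|N_k\|^2\le\eta^2$. There are $C$ and $\kappa$ such that, whenever $d=\operatorname{dist}(s,E_\eta(Q))>0$,*
$$\sigma(Q,j,s)\ge C^{-1}\min(1,d)^\kappa.$$

*Proof.* Put $J=\{i:q_i\ge1/\eta\}$ and $|c|_i=\max\{|c\cdot u|:u\in S_i,\ |u|\le1\}$. The number $|c|_i$ is the distance from $c$ to the annihilator of $S_i$. Hence the restriction of $c\cdot N$ to $V_i$ has norm at most $\eta|c|_i$.

Separating $s$ from the convex set $E_\eta(Q)$, we find a unit vector $c$ with
$$\operatorname{Re}(c\cdot s)=d+\eta\sum_{i\in J}q_i|c|_i.$$
Write $\sum c_kD_k=D'+D''$, where $D'$ is differentiation along $(c\cdot N)z$ in the variables of $V_J$ only. By (4), $\|D'\|\le|c\cdot s|-d$. Therefore $\|(D'-c\cdot s)^{-1}\|\le1/d$.

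The operator $D''$ commutes with $D'$. It acts only on the target and on groups of variables of degree less than $1/\eta$. So $\|D''\|\le C$ and $(D'')^\kappa=0$, with $\kappa$ depending only on $n$ and $\eta$. A finite Neumann series gives
$$\Big\|\Big(\sum_kc_k(D_k-s_k)\Big)^{-1}\Big\|\le C\min(1,d)^{-\kappa}.\qquad∎$$

In the next two statements we assume that, for some Hermitian product and some $\omega$ of Brjuno type,
$$\sigma(Q,j,s)\ge\omega(|Q|)\qquad\text{for all }Q,\ j\text{ and }s\in Z(Q,j).\tag{6}$$

Choose logarithms $\mu_{k,i}$ of the $\lambda_{k,i}$. For $\theta\in\mathbb R^h$ let $\Lambda^\theta$ act on $V_i$ as $\exp\sum_k\theta_k(\mu_{k,i}+N_k)$. We work on
$$\Omega=\bigcup_{\theta\in[0,1]^h}\Lambda^\theta B.$$
This domain is bounded and balanced, and it is invariant under multiplication of each $V_i$ by a unimodular scalar. Since $B$ is convex, the $\beta/C$-neighbourhood of $\rho\Omega$ lies in $(\rho+\beta)\Omega$ for all $\rho,\beta>0$.

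This choice of domain allows a Fourier expansion in $\theta$, in the spirit of Arnold's treatment of neighbourhoods of elliptic curves [Ar], and avoids any loss exponential in the degree.

**Lemma 3.2.** *Assume (6). Every homogeneous polynomial map $Y$ of degree $m\ge2$ is a sum $Y'+Y''$ of two such maps, where $Y''$ commutes with every $\Lambda_k$ and*
$$|Y'|_\Omega\le\frac{Cm^C}{\omega(m)}\max_k|Y\circ\Lambda_k-\Lambda_kY|_\Omega.$$

*Proof.* The projections on the spaces $\mathcal P_{Q,j}$ commute with the $T_k$. By averaging over unimodular scalars, they do not increase $|\cdot|_\Omega$. There are polynomially many of them, so we may assume $Y\in\mathcal P_{Q,j}$.

Put $\alpha_k=\sum_iq_i\mu_{k,i}-\mu_{k,j}$ and
$$F_Y(\theta)=\Lambda^{-\theta}Y\circ\Lambda^\theta=\exp\Big(\sum_k\theta_k(\alpha_k+D_k)\Big)Y.$$
We have $\|\alpha_k+D_k\|\le C_0m$ for a constant $C_0\ge1$. By (3), $|Y|_\Omega$ and $\max_{[0,1]^h}\|F_Y\|$ agree up to a factor $Cm^C$.

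Let $G_k=T_kY-Y$ and $\gamma=\max_k\max_{[0,1]^h}\|F_{G_k}\|$. Then $F_Y(\theta+e_k)-F_Y(\theta)=F_{G_k}(\theta)$. For $l\in\mathbb Z^h$ put
$$\widehat F(l)=\int_{[0,1]^h}F_Y(\theta)e^{-2\pi\mathrm il\cdot\theta}\,d\theta.$$
Integration by parts in $\theta_k$ gives
$$(D_k+\alpha_k-2\pi\mathrm il_k)\widehat F(l)=b_k(l).\tag{7}$$
Here $b_k(l)$ is the Fourier coefficient, of index $(l_t)_{t\ne k}$, of the restriction of $F_{G_k}$ to the face $\theta_k=0$. For fixed $l_k$, the sum of $\|b_k(l)\|^2$ over the other indices is at most $\gamma^2$.

The vector $s=2\pi\mathrm il-\alpha$ lies in $Z(Q,j)$. If it vanishes for some $l=l^0$, let $Y''$ be the orthogonal projection of $\widehat F(l^0)$ on $K_0$. Then $F_{Y''}(\theta)=e^{2\pi\mathrm il^0\cdot\theta}Y''$. So $Y''$ commutes with the $\Lambda_k$, and subtracting it changes only the coefficient of index $l^0$. If there is no such $l^0$, put $Y''=0$.

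Replace $Y$ by $Y'=Y-Y''$. This does not change the $G_k$. By (6) and (7), $\|\widehat F(l)\|\le\gamma/\omega(m)$ for every $l$. If $|l_k|\ge C_0m$, then (7) also gives $\|\widehat F(l)\|\le\|b_k(l)\|/|l_k|$. By Parseval's identity,
$$\int_{[0,1]^h}\|F_{Y'}\|^2\le(2C_0m+1)^h\frac{\gamma^2}{\omega(m)^2}+4h\gamma^2.$$
Finally, $\|F_{Y'}(\theta)\|\le e^{hC_0}\|F_{Y'}(\theta')\|$ when $|\theta-\theta'|_\infty\le1/m$. So the maximum of $\|F_{Y'}\|$ on the cube is at most $Cm^{h/2}$ times its $L^2$ norm. ∎

The nonlinear step is the order-doubling scheme of Brjuno and Rüssmann [Brj], [Rü], carried out on $\Omega$.

**Proposition 3.3.** *If (6) holds, the linear parts are rigid.*

*Proof.* Let $M(m)\ge1$ be the factor in Lemma 3.2. For $m=2^\nu$ put
$$\beta_\nu=m^{-1}\log\big(m^4M(2m)\big).$$
Then $\sum\beta_\nu<\infty$, and $\beta_\nu\ge1/m$ for $\nu\ge1$. Take $\nu_0$ large, and put $\rho_{\nu_0}=1$ and $\rho_{\nu+1}=\rho_\nu-2\beta_\nu$, so that all $\rho_\nu>1/2$.

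We construct simultaneous conjugates $g_k=\Lambda_k+R_k$ of the given germs, holomorphic on $\rho_\nu\Omega$, such that
$$R_k=O(|z|^{m+1}),\qquad|R_k|_{\rho_\nu\Omega}\le1.\tag{8}$$
For $\nu=\nu_0$, conjugate by a Taylor polynomial of a formal linearization and then by a dilation.

Assume (8), and let $\varphi$ be a formal simultaneous linearization of the $g_k$. Its Taylor polynomial $P$ of degree $m$ commutes with the $\Lambda_k$. Replacing $\varphi$ by $\varphi\circ P^{-1}$, we may assume $\varphi=\mathrm{id}+O(|z|^{m+1})$. For $m<d\le2m$, the homogeneous parts of degree $d$ then satisfy
$$\varphi_d\circ\Lambda_k-\Lambda_k\varphi_d=R_{k,d}.$$
By Cauchy's estimate $|R_{k,d}|_{\rho_\nu\Omega}\le1$. Lemma 3.2 provides solutions $\psi_d$ of the same equations with $|\psi_d|_{\rho_\nu\Omega}\le M(2m)$. Put $\psi=\sum_{m<d\le2m}\psi_d$.

On $U=(\rho_\nu-\beta_\nu)\Omega$ we have
$$|\psi|\le m^{-3},\qquad|R_k|\le m^{-3},\qquad|\psi\circ\Lambda_k|\le Cm^{-3}.$$
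These bounds follow respectively from homogeneity, from the Schwarz lemma, and from the equations solved by the $\psi_d$.

For $z\in\rho_{\nu+1}\Omega$, the balls of radius $1/(C_1m)$ about $z$ and $\Lambda_kz$ lie in $U$ and $\Lambda_kU$ respectively, where $C_1$ is independent of $\nu$. Consider the equation
$$u=\Lambda_k\psi(z)+R_k(z+\psi(z))-\psi(\Lambda_kz+u).$$
If $\nu_0$ is large, the right side is holomorphic and bounded by $Cm^{-3}$ for $|u|<1/(C_1m)$. By Cauchy's estimate it is a contraction of the closed ball of half that radius. Its fixed point $u(z)$ is holomorphic and bounded by $1$. It is the nonlinear part of $(\mathrm{id}+\psi)^{-1}\circ g_k\circ(\mathrm{id}+\psi)$, which is $O(|z|^{2m+1})$ by the choice of $\psi$. This proves (8) for $\nu+1$.

The map $\mathrm{id}+\psi$ sends $\rho_{\nu+1}\Omega$ into $\rho_\nu\Omega$. The successive compositions of these maps are therefore uniformly bounded on $\frac12\Omega$, and their jets stabilize. By Montel's theorem they converge, and the limit is a simultaneous linearization. ∎

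*Proof of Theorem 1.1.* Take $\eta$ such that $\omega_\eta$ is of Brjuno type, and a Hermitian product given by tameness. Lemma 3.1 bounds $\sigma(Q,j,s)$ from below for $s\in Z(Q,j)\setminus\{0\}$, and tameness does so for $s=0$. Products of functions of Brjuno type are of Brjuno type, so (6) holds and Proposition 3.3 applies. The last assertion follows from Lemma 2.1(a). ∎

## 4. Divergence for pseudo-resonant linear parts

A divergent solution of the linearized equations is not enough, because the perturbed germs must commute exactly. We use successive conjugations, in the manner of Anosov and Katok [AK], by automorphisms of $\mathbb C^n$ which almost commute with the $\Lambda_k$.

Given $(Q,j)$, put $Q'=Q$ if $q_j=0$, and $Q'=Q-e_j$ otherwise.

**Definition 4.1.** A *quasi-mode sequence* is a sequence of quadruples $(Q,j,s,p)$, where $m=|Q|\to\infty$, $s\in Z(Q,j)$ and $p$ is a scalar polynomial of multidegree $Q'$, such that
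$$C^{-1}\le|s|\le Cm,\qquad|p|_B\ge C^{-m},\qquad\max_k|(\delta_k-s_k)p|_B^{1/m}\to0.\tag{9}$$
When $q_j\ge1$ we also require a matrix $A$ of norm one, commuting with all $\Lambda_k$ and $N_k$, such that $dp\cdot Az=0$. It may vary along the sequence.

If $r\ge2$ such a matrix always exists: take $A=\sum_ia_i\,\mathrm{id}_{V_i}$ with $\sum_ia_iq_i'=0$ and $\max|a_i|=1$.

**Proposition 4.1.** *If a quasi-mode sequence exists, the linear parts are not rigid.*

*Proof.* If $q_j=0$, choose a unit vector $w\in V_j$ killed by all $N_k$, and put
$$Y(z)=p(z)w,\qquad H(z)=z+tp(z)w.$$
If $q_j\ge1$, put
$$Y(z)=p(z)Az,\qquad H(z)=e^{tp(z)A}z.$$
In both cases $H$ preserves $p$, is an automorphism of $\mathbb C^n$, and equals $\mathrm{id}+tY+O(|z|^{m+1})$. In the two cases, $H\circ\Lambda_k\circ H^{-1}(z)$ is respectively
$$\Lambda_kz+t\lambda_{k,j}\,p_k(z)\,w,\qquad e^{t\,p_k(z)A}\Lambda_kz,\qquad\text{where }p_k=(e^{\delta_k-s_k}-1)p.$$

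Since $\|\delta_k-s_k\|\le Cm$, (9) gives $|p_k|_B\le\varepsilon^m$, where $\varepsilon>0$ tends to $0$ along the sequence. Choose $t=\varepsilon^{-m/2}$. Then $H\circ\Lambda_k\circ H^{-1}\to\Lambda_k$ uniformly on compact sets. On the other hand, $D_kY$ equals $(\delta_kp)w$ or $(\delta_kp)Az$. By (9) and (5),
$$\max_k|tD_kY|_B^{1/m}\to\infty.$$

We select terms $H_1,H_2,\dots$ of increasing degrees $m_\nu$, and put
$$\Phi_\nu=H_1\circ\dots\circ H_\nu,\qquad f_k^\nu=\Phi_\nu\circ\Lambda_k\circ\Phi_\nu^{-1},\qquad X_k^\nu=(\Phi_\nu)_*(N_kz).$$
These are entire, and
$$X_k^\nu=X_k^{\nu-1}+t_\nu D_kY_\nu+O(|z|^{m_\nu+1}).$$
Taking $H_\nu$ far enough along the sequence, we can ensure that:

- $|f_k^\nu-f_k^{\nu-1}|_B\le2^{-\nu}$ for all $k$;
- for some $k$, the part of $X_k^\nu$ of degree $m_\nu$ has supremum at least $\nu^{m_\nu}$ on $B$.

The $f_k^\nu$ converge on $B$ to holomorphic maps $f_k$. The $\Phi_\nu$ converge formally to a simultaneous linearization $\Phi$ of these maps, which therefore commute as germs. Some $\Phi_*(N_kz)$ diverges, and Lemma 2.1(b) concludes the proof. ∎

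The polynomials $p$ will be truncated exponentials. The first step of the next proof is a form of Rosenlicht's classical cross-section theorem for unipotent groups.

**Lemma 4.2.** *Suppose that $V_I$ has a separating vector. There is $C$ with the following property. Let $P\in\mathbb N^I$ have smallest entry $q\ge C$, and let $s\in S_I$ with $|s|\le q$. Then there is a polynomial $p$ on $V_I$, of multidegree $P$, such that*
$$C^{-|P|}\le|p|_B\le C^{|P|},\qquad|(\delta_k-s_k)p|_B\le C^{|P|}(|s|/q)^{q/C}.$$
*Moreover $\sum c_k\delta_kp=0$ whenever $c\cdot s=0$.*

*Proof.* We first find a multihomogeneous polynomial $a\neq0$, and polynomials $b_s$ of the same multidegree depending linearly on $s\in S_I$, with
$$\delta_ka=0,\qquad\delta_kb_s=s_ka.\tag{10}$$
If $S_I=0$, take $a=1$. Otherwise let $M_1,\dots,M_u$ be a basis of the span of the $N_k|_{V_I}$. Let $\partial_1,\dots,\partial_u$ be the corresponding derivations, and let $d=\dim V_I$.

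On polynomials of degree at most $L$, each $\partial_t$ is nilpotent of order at most $nL$. So the common kernel of any $u-1$ of them has dimension at least $L^{d-u+1}/C$. A polynomial killed by all of them is constant on the orbits of the flows. It is therefore determined by its restriction to an affine subspace through a separating vector $v$, complementary to the span of the $M_tv$. Thus the full common kernel has dimension $O(L^{d-u})$.

Hence, for each $t$, some multihomogeneous polynomial is killed by every $\partial_{t'}$ with $t'\ne t$, but not by $\partial_t$. Applying a power of $\partial_t$, we obtain such a polynomial $g_t$ with $a_t=\partial_tg_t\ne0$ and $\partial_ta_t=0$. A vector $s\in S_I$ defines a linear form $\tilde s$ on the span of the $M_t$, by $\tilde s(N_k|_{V_I})=s_k$. Then (10) holds with
$$a=\prod_ta_t,\qquad b_s=\sum_t\tilde s(M_t)\,g_t\,a/a_t.$$

On each $V_i$ choose a non-zero linear form $\ell_i$ killed by all $\delta_k$. Put $K=\lfloor q/(1+\deg a)\rfloor$ and
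$$p=\ell\sum_{t=0}^K\frac{a^{K-t}b_s^t}{t!},\tag{11}$$
where $\ell$ is the monomial in the $\ell_i$ that brings the multidegree to $P$. Then
$$(\delta_k-s_k)p=-s_k\,\ell\,b_s^K/K!.$$
The two upper bounds follow from $|b_s|_B\le C|s|$ and $K!\ge(K/e)^K$. The last assertion follows from (10).

For the lower bound, take a point $z$ where $a\prod_i\ell_i\neq0$, and move it by $\exp\big(-\sum_t(g_t(z)/a_t(z))M_t\big)$. At the resulting point all the $b_s$ vanish, so there $p=\ell a^K$. This point depends on neither $P$ nor $s$, and homogeneity gives the bound. ∎

The next lemma improves pseudo-resonances until the error in Lemma 4.2 is smaller than any exponential in the *total* degree.

**Lemma 4.3.** *Suppose the linear parts are pseudo-resonant. Then there are an index $j$, a non-empty set $J$, and a sequence of multi-indices $Q$ with points $s=\sum_{i\in J}s^i\in Z(Q,j)$, $s^i\in S_i$, such that $|s|\ge1/C$ and*
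$$\min_{i\in J}\ \frac{q_i}{|Q|}\log\frac{q_i}{1+|s^i|}\longrightarrow\infty.$$

*Proof.* Take non-zero points $s_\nu=\sum_is_\nu^i\in Z(Q_\nu,j)\cap E_{\eta_\nu}(Q_\nu)$ with $\eta_\nu\to0$. After extraction, $j$ is fixed and there is a set $J$ such that:

- for $i\in J$, $q_{\nu,i}\to\infty$ and $s_\nu^i=o(q_{\nu,i})$;
- for $i\notin J$, $q_{\nu,i}$ is constant and $s^i_\nu=0$.

The set $J$ is non-empty since $s_\nu\ne0$. We may also assume that the ratios $q_{\nu,i}/q_{\nu,i'}$, for $i,i'\in J$, converge in $[0,\infty]$. Divide $J$ into classes $J_1,\dots,J_L$ of comparable growth, from the fastest to the slowest.

Put $v_\nu=(q_{\nu,i},s_\nu^i)_{i\in J}$. Let $G$ be the additive group generated by the $v_\nu-v_1$, and let $W$ be its real span. Every point of $W$ is within bounded distance of $v_1+G$. Every point of $v_1+G$ with large positive $q_i$, completed by the constant entries, gives a multi-index $Q$ and a point $s=\sum s^i\in Z(Q,j)$.

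Fix $l$. Delete from $v_\nu-v_1$ the coordinates in $J_1\cup\dots\cup J_{l-1}$, divide by $q_{\nu,i}$ for one $i\in J_l$, and pass to the limit. The corresponding projection of $W$ is closed. Hence there is $u_l\in W$ whose coordinates are $(x_i,0)$ with $x_i>0$ for $i\in J_l$, and $(0,0)$ for $i\in J_{l+1}\cup\dots\cup J_L$.

For large $K$ put
$$\rho_1=1,\qquad\rho_{l+1}=\rho_le^{-K/\rho_l},\qquad t_l=\rho_l/\rho_{L+1}.$$
Then $t_{L+1}=1$, $t_l/t_{l+1}\ge e^K$ and $t_l\log(t_l/t_{l+1})=Kt_1$. Choose a point of $v_1+G$ within bounded distance of $\sum_{l\le L}t_lu_l$. For $i\in J_l$ it satisfies
$$q_i=x_it_l+O(t_{l+1}),\qquad s^i=O(t_{l+1}),\qquad|Q|=O(t_1).$$
Letting $K\to\infty$ gives the required limit.

If all the $s_\nu$ coincide, then $s=s_1\ne0$. Otherwise fix an element of $G$ that changes $s$. Adding it when necessary keeps $|s|$ bounded away from zero. ∎

*Proof of Theorem 1.2.* Take the sequence of Lemma 4.3. For $i\in J$, apply Lemma 4.2 on $V_i$ with degree $q'_i$ and vector $s^i$. For $i\notin J$, take $\ell_i^{q_i'}$. The product $p$ of these polynomials in separate variables satisfies (9). If $r\ge2$, Proposition 4.1 finishes the proof.

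Let $r=1$. Pseudo-resonance implies $S_1\neq0$. If $\dim S_1\ge2$, there is $c$ with $c\cdot s=0$ and $\|c\cdot N\|=1$, and we take $A=c\cdot N$.

Otherwise $N_k=t_kN$ for one matrix $N\ne0$. In (11) we may then take $a=\ell_1$ and $b_s$ a multiple of $b$, where $a,b$ are linear forms with $b\circ N=a\ne0$ and $a\circ N=0$. If $n\ge3$, the $N$-invariant space $\ker a\cap\ker b$ contains a vector $w\ne0$ with $Nw=0$. We take $Az=a(z)w$, suitably normalized.

It remains to treat $n=2$ and $\Lambda_k(x,y)=\lambda_k(x,y+t_kx)$, with $N(x,y)=(0,x)$. Here we use the polynomial-family argument of Ilyashenko and Pérez-Marco (see [P]). Write $\delta$ and $D$ for the operators associated with $N$.

Pseudo-resonance gives integers $d_\nu\ge1$ and numbers $\tau_\nu\ne0$ with
$$\lambda_k^{d_\nu}e^{\tau_\nu t_k}=1\quad\text{for all }k,\qquad\tau_\nu/d_\nu\to0.$$
Hence $|\lambda_k|=1$. Two of these relations with different ratios $\tau_\nu/d_\nu$ give $e^{\tau t_k}=1$ for some $\tau\neq0$ and all $k$. After rescaling $y$, the $t_k$ therefore generate $\mathbb Z$. The group generated by the $\Lambda_k$ then contains a matrix $\Lambda(x,y)=\lambda(x,y+x)$ with $|\lambda|=1$. Moreover $\Lambda_k=\zeta_k\Lambda^{t_k}$, where the $\zeta_k$ are $d$-th roots of unity for $d=d_1$. If $\lambda$ is a root of unity, replace $d$ by a multiple so that $\lambda^d=1$.

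For $m\ge2$ with $m\equiv1\pmod d$, choose $s\in\mathbb C$ with $\lambda^{m-1}e^s=1$ and $2\pi\le|s|\le4\pi$. Put
$$p_m=\sum_{t=0}^m\frac{x^{m-t}(sy)^t}{t!},\qquad Y=\Big(0,\sum_mm^{m/2}p_m\Big).$$
The series $DY$ diverges, since $\delta p_m(1,0)=s$. The series $g=Y\circ\Lambda-\Lambda Y$ is entire, since $(\delta-s)p_m=-s^{m+1}y^m/m!$.

Each germ $f_\varepsilon=\Lambda+\varepsilon g$, $\varepsilon\in\mathbb C$, has a formal linearization $\varphi_\varepsilon$ commuting with the $d$-th roots of unity. If $\lambda$ is not a root of unity, take the unique formal linearization. If it is, then $e^s=1$ and $g$ is divisible by $x$. So $\lambda^{-1}f_\varepsilon$ is the time-one map of a formal field $x\,u(x,y)\,\partial_y$, where $u(0)=1$ and $u$ is invariant under the $d$-th roots of unity. We take $\varphi_\varepsilon^{-1}=(x,\int_0^ydy/u)$.

In both cases $\varphi_0=\mathrm{id}$. The parts of degree $m$ of $\varphi_\varepsilon$ and of $X_\varepsilon=(\varphi_\varepsilon)_*(Nz)$ are polynomials in $\varepsilon$ of degree less than $m$, because each operation used preserves this property. The derivative of $\varphi_\varepsilon$ at $\varepsilon=0$ differs from $Y$ by a series commuting with $\Lambda$. So the derivative of $X_\varepsilon$ at $\varepsilon=0$ is $DY$.

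Suppose that every $X_\varepsilon$ converged. By Baire's theorem, their parts of degree $m$ would be bounded by $C^m$ for $\varepsilon$ in some disc. Bernstein's inequality for polynomials would then make $DY$ converge. Hence some $X_\varepsilon$ diverges. The germs $\zeta_kf_\varepsilon^{t_k}$ are simultaneously linearized by $\varphi_\varepsilon$, and Lemma 2.1(b) concludes the proof. ∎

## 5. Algebraic and generic eigenvalues

*Proof of Theorem 1.3.* One implication is Theorem 1.2. Conversely, suppose the linear parts are not pseudo-resonant. The sets $E_\eta(Q)$ increase with $\eta$, so there is $\eta\le1/2$ such that no $Z(Q,j)\setminus\{0\}$ meets $E_{2\eta}(Q)$.

Let $s\in Z(Q,j)\setminus\{0\}$, $|Q|\le m$ and $J=\{i:q_i\ge1/\eta\}$. We bound the distance from $s$ to $E_\eta(Q)$.

- If $|s|>m+1$, it is at least $1$.
- If $|s|\le m+1$ and $s\notin S_J$, it is at least $\omega_*(m)$.
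- If $s\in S_J$, it is at least $1/C$. Indeed $\eta q_i\ge1$ for $i\in J$, so $E_{2\eta}(Q)$ contains the $1/C$-neighbourhood of $E_\eta(Q)$ in $S_J$.

Thus $\omega_\eta\ge\omega_*/C$, and Theorem 1.1 applies.

For the last assertion we use Baker's theorem [Ba, Theorem 3.1]. It says that a linear form in fixed logarithms of algebraic numbers, with algebraic coefficients of bounded degree and of height at most $H\ge2$, either vanishes or has modulus at least $H^{-C}$.

If the $\Lambda_k$ have algebraic entries, the annihilator of $S_I$ has a basis of algebraic vectors $c$. The distance from $s$ to $S_I$ is comparable to $\max_c|c\cdot s|$. For the points $s$ occurring in $\omega_*(m)$, each $c\cdot s$ is such a form in $2\pi\mathrm i$ and the $\mu_{k,i}$, with $H\le m^C$. Hence $\omega_*(m)\ge m^{-C}$. ∎

*Proof of Theorem 1.4.* For part 1, note first that the vectors $N_kz$ lie in a fixed hyperplane, so they are dependent if $h\ge n$.

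By dependence, there are polynomials $c_k(z)$, not all zero, with $\sum c_k(z)N_kz=0$. Let $c\in\mathbb C^h\setminus\{0\}$ be the vector of coefficients of some monomial in $(c_k(z))_k$. For a scalar polynomial $p$, homogeneous of degree $m$,
$$\Big(\sum_ks_kc_k(z)\Big)p=-\sum_kc_k(z)(\delta_k-s_k)p.$$
By (5),
$$|c\cdot s|\,|p|_B\le Cm^C\max_k|(\delta_k-s_k)p|_B.$$
Apply this successively to the components of $Y\in\mathcal P_{Q,j}$, in a basis where the $N_k$ are strictly triangular. With (3) we obtain
$$\sigma(Q,j,s)\ge\frac{\min(1,|c\cdot s|)^n}{Cm^C}.$$

Write $s=2\pi\mathrm il-\alpha$ as in Lemma 3.2, with the arguments of the eigenvalues in $[0,2\pi]$. If $|l|>C_2m$ for a suitable $C_2$, then some $|s_k|$ exceeds $\|D_k\|+1$, and $\sigma(Q,j,s)=1$.

For each $m$ there remain $O(m^{r+h})$ triples $(Q,j,l)$. For each of them, $c\cdot s$ is an affine function of the arguments. Since $Q\ne e_j$, one of its partial derivatives has modulus at least $\max_k|c_k|$. The set where $|c\cdot s|<\varepsilon$ therefore has measure $O(\varepsilon)$. By the Borel–Cantelli lemma, for almost every choice of arguments there is $C$ such that $|c\cdot s|\ge m^{-r-h-2}/C$ for all these triples.

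Then there are no resonances, and (6) holds. Lemma 2.1(a) and Proposition 3.3 give the conclusion.

In part 2, the whole space $\mathbb C^n$ has a separating vector and $S_{\{1,\dots,r\}}=\mathbb C^h$. Take $Q=(q,\dots,q)$ with $q\to\infty$, and $j=1$. The eigenvalues have modulus one, so $Z(Q,1)$ contains a point $s$ with $2\pi\le|s_k|\le4\pi$ for all $k$. Lemma 4.2, with $I=\{1,\dots,r\}$ and $P=Q'$, gives (9). The matrix $A$ exists if $r\ge2$. If $r=1$, take $A=c\cdot N$ with $c\ne0$ and $c\cdot s=0$, which is possible since $h\ge2$. Proposition 4.1 applies. ∎

**Example 5.1.** For the pair (2) there are no resonances, and $S_1=\mathbb C\,(1,\mathrm i)$. The points of $Z(q,1)$ have coordinates $s_k=2\pi\mathrm i\,(l_k-(q-1)\alpha)$. Their distance from $S_1$ is
$$|s_2-\mathrm is_1|/\sqrt2\ \ge\ \operatorname{dist}((q-1)\alpha,\mathbb Z).$$
By Theorem 1.1, the pair is rigid when $\alpha$ is a Brjuno number.

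If $\alpha$ is not a Brjuno number, the formal linearization $u$ of $g(x)=\lambda x+x^2$ diverges [Y]. For $t=1$ and $t=\mathrm i$, consider the germs
$$(x,y)\longmapsto\frac{g(x)}x\,(x,\ y+tx).$$
They have linear parts (2), and their unique formal linearization is $(u(x),\,y\,u(x)/x)$. So the pair is not rigid. For this family the extended Brjuno condition is thus necessary as well as sufficient.

**Remark 5.2.** Theorem 1.2 fails without separation. Take $\Lambda_k(x_1,x_2,y)=\lambda_k(x_1,x_2,y+x_k)$ for $k=1,2$, with $|\lambda_k|=1$. Here $S_1=\mathbb C^2$, so the pair is pseudo-resonant. By Theorem 1.4 it is nevertheless rigid for almost all $(\lambda_1,\lambda_2)$.

## Appendix: Small divisors inside the resonant terms

We use Nagata's correspondence between unipotent invariants and plane curves [N], for nine points on a cubic (compare [T]). Small divisors attached to the same configuration occur in the study of neighbourhoods of elliptic curves; see [Ar] and [FT].

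**Proposition A.1.** *There are twelve commuting, separated, unipotent matrices on $\mathbb C^{19}$ which satisfy $\omega_\eta\equiv1$ for every $\eta$ and are not rigid.*

*Proof.* Let $[v_1],\dots,[v_9]$ be distinct points on a smooth plane cubic $\Gamma$, and let $\pi:\mathbb C^9\to\mathbb C^3$ send $e_i$ to $v_i$. Take a basis $t^1,\dots,t^6$ of $\ker\pi$, and put $t^{k+6}=\mathrm it^k$. Use coordinates $z=(x_i,y_i)_{i\le9}$ and $w$. Let $\Lambda_k$ fix $w$ and the $x_i$, and send $y_i$ to $y_i+t_i^kx_i$.

These matrices are separated by Lemma 2.3. Every $Z(Q,j)$ equals $2\pi\mathrm i\,\mathbb Z^{12}$, and every $E_\eta(Q)$ lies in $\{s:s_{k+6}=\mathrm is_k\text{ for }k\le6\}$. Hence $\omega_\eta\equiv1$.

Let $U_d$ be the space of polynomials
$$(x_1\cdots x_9)^{2d}\,F(y_1/x_1,\dots,y_9/x_9),$$
where $F$ is homogeneous of degree $3d$ and has degree at most $2d$ in each variable. We use the $\ell^2$ norm of the coefficients. Such a polynomial is invariant under all the $\Lambda_k$ exactly when $F=G\circ\pi$, where $G$ is a form of degree $3d$ with multiplicity at least $d$ at each $[v_i]$.

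On the blow-up of the nine points, these forms are the sections of $\mathcal O(d\widetilde\Gamma)$, where $\widetilde\Gamma$ is the strict transform of $\Gamma$. Put $L=\mathcal O_\Gamma(3)(-\sum[v_i])$, a line bundle of degree zero. The exact sequences
$$0\to\mathcal O((t-1)\widetilde\Gamma)\to\mathcal O(t\widetilde\Gamma)\to L^t\to0,$$
together with $H^1(\mathcal O)=0$, give the dimension of the space of invariants in $U_d$. It is $1$ if $L$ is not torsion, and $2$ if $L$ has order exactly $d$.

Let $[v_9]$ vary in a small disc of $\Gamma$, with $v_9$ and the $t^k$ varying continuously. The second smallest singular value of $p\mapsto(p\circ\Lambda_k-p)_k$ on $U_d$ is continuous, and it vanishes when $L$ has order $d$. Torsion points of order above any given bound are dense. By Baire's theorem, there is a parameter for which $L$ is not torsion and this singular value is less than $d^{-d}$ for infinitely many $d$.

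For these $d$, choose $p_d\in U_d$ of norm one, orthogonal to the invariants, with $\|p_d\circ\Lambda_k-p_d\|\le d^{-d}$ for all $k$. Put $P=\sum d^{d/2}p_d$. The maps
$$f_k(z,w)=\big(\Lambda_kz,\ w+P(\Lambda_kz)-P(z)\big)$$
are entire, and they are formally linearized by $(z,w+P(z))$.

A holomorphic simultaneous linearization would send $\{w=0\}$ to an invariant holomorphic graph $w=g(z)$. Then $P-g$ would be an invariant formal series. Its component in $U_d$ would also be invariant, because each $\delta_k$ preserves the degree in every pair $(x_i,y_i)$ and lowers the total degree in $y$ by one. So the part of $g$ of degree $18d$ would have norm at least $d^{d/2}$ for infinitely many $d$, contradicting the convergence of $g$. ∎

## References

[AK] Anosov, D. V., Katok, A. B.: *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. **23** (1970), 1–35.

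[Ar] Arnold, V. I.: *Geometrical methods in the theory of ordinary differential equations*, Springer, 1988.

[Ba] Baker, A.: *Transcendental number theory*, Cambridge University Press, 1975.

[Bi] Biswas, K.: *Simultaneous linearization of commuting germs of holomorphic diffeomorphisms*, arXiv:0911.2766.

[Brj] Brjuno, A. D.: *Analytic form of differential equations*, Trans. Moscow Math. Soc. **25** (1971), 131–288; **26** (1972), 199–239.

[DG] DeLatte, D., Gramchev, T.: *Biholomorphic maps with linear parts having Jordan blocks: linearization and resonance type phenomena*, Math. Phys. Electron. J. **8** (2002), Paper 2.

[FT] Filip, S., Tosatti, V.: *Nonlinearizable embeddings of elliptic curves in rational surfaces*, arXiv:2605.04160.

[GY] Gramchev, T., Yoshino, M.: *Rapidly convergent iteration method for simultaneous normal forms of commuting maps*, Math. Z. **231** (1999), 745–770.

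[LS] Lombardi, E., Stolovitch, L.: *Normal forms of analytic perturbations of quasihomogeneous vector fields: rigidity, invariant analytic sets and exponentially small approximation*, Ann. Sci. Éc. Norm. Supér. **43** (2010), 659–718.

[M] Moser, J.: *On commuting circle mappings and simultaneous Diophantine approximations*, Math. Z. **205** (1990), 105–121.

[MS] Mi, Y., Stolovitch, L.: *On linearization of biholomorphism with non-semi-simple linear part at a fixed point*, arXiv:2207.08460.

[N] Nagata, M.: *On the 14-th problem of Hilbert*, Amer. J. Math. **81** (1959), 766–772.

[P] Pérez-Marco, R.: *Total convergence or general divergence in small divisors*, Comm. Math. Phys. **223** (2001), 451–464.

[R] Raissy, J.: *Holomorphic linearization of commuting germs of holomorphic maps*, arXiv:1005.3434, with erratum.

[Rü] Rüssmann, H.: *Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition*, Ergodic Theory Dynam. Systems **22** (2002), 1551–1573.

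[S] Stolovitch, L.: *Family of intersecting totally real manifolds of $(\mathbb C^n,0)$ and CR-singularities*, arXiv:math/0506052.

[T] Totaro, B.: *Hilbert's 14th problem over finite fields and a conjecture on the cone of curves*, Compos. Math. **144** (2008), 1176–1198.

[Y] Yoccoz, J.-C.: *Théorème de Siegel, nombres de Bruno et polynômes quadratiques*, Astérisque **231** (1995), 3–88.

[YG] Yoshino, M., Gramchev, T.: *Simultaneous reduction to normal forms of commuting singular vector fields with linear parts having Jordan blocks*, Ann. Inst. Fourier **58** (2008), 263–297.
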